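# THE LAKSHMANAN EQUIVALENCE FOR THE M-I AND M-IV EQUATIONS: ARBITRARY DIMENSION AND FINITE ENERGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lakshmanan equivalent counterpart of the M-IV equation is obtained for spin vectors of any dimension. For the M-I and M-IV equations on the hyperboloid, we give a necessary and sufficient condition on a conserved quantity for the flows to extend continuously to fields of finite energy.

## I. INTRODUCTION

Nugmanova [1] listed the Lakshmanan equivalent (L-equivalent [2]) counterparts of several Myrzakulov equations, for spin vectors with $n=2$ or $3$ components. The case $n=3$ was developed in [3], and for a whole (2+1)-dimensional hierarchy in [4]. Arbitrary $n$ is known in 1+1 dimensions [5, 6], and a matrix M-I equation appears in [7]. These results are identities between equations for smooth fields.

The equivalence sends the spin energy to the squared $L^2$ norm of the counterpart field. We ask whether it still relates two flows when the energy is merely finite, and we know of no earlier result on this question.

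Theorem 1 gives the equivalence for every $n$. On the hyperboloid, Theorem 2 solves the equations for rapidly decreasing data. The solutions conserve $\iint\Phi(K)\,dk\,dy$ for every $\Phi$, where $K$ is the norm of the inverse transmission coefficient of an $x$-line. Our main result is Theorem 3: the flows are continuous in the energy norm on the sets where this integral is bounded if and only if
$$\int^\infty s^{-2}\log\Phi(s)\,ds=\infty .$$

Theorems 1 and 2 use familiar tools: parallel frames [4–6] and the transport of scattering data [8]. The obstacle in Theorem 3 is that inverse scattering is not unique for square-summable potentials. This was discovered by Volberg and Yuditskii [9]; see [11] for Dirac operators. Uniqueness was known when $K$ is bounded [10], and under conditions on the spectral density [9]. The weight $W$ below and its regularization come from [9]. The divergence condition is Lehto's condition from the theory of Beltrami equations [12].

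Let $E=\pm1$ and $\langle X,Y\rangle=X_1Y_1+E\sum_{j=2}^nX_jY_j$. The spin $S(x,y,t)$ lies on the quadric $\langle S,S\rangle=1$, with $S_1>0$ if $E=-1$. The metric $g=E\langle\,,\rangle$ on the quadric is positive and has curvature $E$. We write $\nabla$ for its connection and put
$$(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y .$$

Call $S$ *regular* if $S\to(1,0,\dots,0)$ as $x\to-\infty$ and $S_x$ is a Schwartz function of $(x,y)$ depending smoothly on $t$. All auxiliary fields defined by an $x$-derivative are taken to vanish at $x=-\infty$.

Let $e=(e_2,\dots,e_n)$ be the tangent frame that is parallel along the $x$-lines and standard at $x=-\infty$. Then
$$S_x=\sum\phi_je_j,\qquad (e_j)_x=-E\phi_jS. \tag{1}$$
This linear system makes $S\mapsto\phi$ a bijection between regular fields and smooth families of Schwartz functions with values in $\mathbb R^{n-1}$. Zeros of $S_x$ are allowed, and the energy is $\iint g(S_x,S_x)=\|\phi\|_2^2$.

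Write $S_y=\sum b_je_j$, $\nabla_ye=eA$ and $\nabla_te=eB$. Write also $S_t=\sum a_je_j$, which is the M-0 equation of [1]. The torsion and curvature identities are
$$b_x=\phi_y+A\phi,\qquad A_x=E\,\phi\wedge b, \tag{2a}$$
$$a_x=\phi_t+B\phi,\qquad B_x=E\,\phi\wedge a. \tag{2b}$$

## II. THE L-EQUIVALENT COUNTERPARTS: the n-dimensional case

Define
$$Z=\nabla_xS_y-US_x,\qquad \nabla_xU=E\,S_x\wedge S_y,\qquad V_x=\tfrac E2\,\partial_y\,g(S_x,S_x). \tag{3}$$
The two spin equations are
$$S_t=\nabla_xZ+VS_x\qquad(\text{M-IV},\ n\ge2), \tag{4}$$
$$S_t=JZ\qquad(\text{M-I},\ n=3), \tag{5}$$
where $Je_2=e_3$ and $Je_3=-e_2$.

**Theorem 1.** *A regular field solves (4) if and only if*
$$\phi_t=(\phi_{xy}+V\phi)_x-B\phi,\qquad V_x=E\,\phi\cdot\phi_y,\qquad B_x=E\,\phi\wedge\phi_{xy}. \tag{6}$$
*It solves (5) if and only if the complex function $\phi=\phi_2+i\phi_3$ satisfies*
$$\phi_t=i(\phi_{xy}+V\phi),\qquad V_x=\tfrac E2(|\phi|^2)_y. \tag{7}$$

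*Proof.* By (2a), the matrix of $U$ is $A$, and the components of $Z$ are $\phi_y$. So (4) says $a=\phi_{xy}+V\phi$, and (5) says $a=i\phi_y$. Substitution in (2b) gives (6) in the first case. In the second case it gives $B=-iV$ and (7).

Conversely, suppose $\phi$ solves (6) or (7). The pair $(a,B)$ just written and the actual pair of the field $S$ both solve (2b). This is a linear system in $x$ with integrable coefficients, and both pairs vanish at $-\infty$. Hence they coincide. ∎

**Examples**

1) For $n=2$ we have $B=0$, and (6) is equation (22a) of [1] after normalizing $\phi$, $t$ and the sign $E$. This is why we call (4) the M-IV equation.

2) For $E=1$, equation (5) is $S_t=(S\times S_y+uS)_x$ with $u_x=-S\cdot(S_x\times S_y)$. Up to normalization, (5) and (7) are the case $b=c=0$ of the pair (23), (25) in [1].

## III. THE L-EQUIVALENT FLOWS ON THE HYPERBOLOID: regular fields

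From now on $E=-1$. For M-I put $\nu=1$, $p=1$ and $q=\phi/2$. For M-IV put $\nu=2$, fix Hermitian $p\times p$ matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$, and put $q=\frac12\sum\phi_j\gamma_j$. On each $x$-line consider
$$\Psi_x=\left(\tfrac{ik}2\sigma+Q\right)\Psi,\qquad \sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\q^*&0\end{pmatrix}. \tag{8}$$
In both cases $Q=\frac12\Gamma(\phi)$, where $\Gamma$ is real linear and $\Gamma(a)\Gamma(b)+\Gamma(b)\Gamma(a)=2\,a\cdot b$.

For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert–Schmidt norm. The $L^2$ norm is $\|\cdot\|_2$.

We first recall the scattering theory of (8) for a general matrix $q$. Let $\Psi_\pm=m_\pm e^{ikx\sigma/2}$ with $m_\pm\to I$ as $x\to\pm\infty$, and write $\Psi_+=\Psi_-T$. Then $T^*\sigma T=\sigma$. Put
$$r=T_{12}T_{22}^{-1}=(T_{21}T_{11}^{-1})^*,\qquad K=(1-\|r\|^2)^{-1/2}. \tag{9}$$
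We have $K\le\|T\|\le2K$ and $\|T\|\le\exp\int\|q\|\,dx$. The first block column of $m_+$, the second block column of $m_-$, and $T_{11}^{\pm1}$ are analytic in the upper half-plane. The other two block columns and $T_{22}^{\pm1}$ are analytic in the lower half-plane.

We use the following theorem ([13] for $p=1$, [14] in general). *The map $q\mapsto r$ is a bijection from $H^{1,1}=H^1\cap L^2((1+x^2)dx)$ onto $\{r\in H^{1,1}:\sup\|r\|<1\}$. Its inverse is given by the usual Riemann–Hilbert formula.* That formula is the off-diagonal part of (12) below.

Let $q$ be Schwartz. Then $T_{11}=I+ik^{-1}\int qq^*+O(k^{-2})$, and similarly for $T_{22}$. Integrate $\log\det T_{jj}$ and $I-T_{jj}^{-1}$ over the real axis, and use $\|T_{jj}^{-1}\|\le1$. This gives
$$\int-\log\det(I-r^*r)\,dk=2\pi\|q\|_2^2,\qquad \|I-T_{jj}^{-1}\|_2^2\le2\pi\|q\|_2^2 . \tag{10}$$
The first integrand lies between $\|r\|^2$ and $p(K^2-1)$. With $\eta=\min(1,\|T-I\|)$, it follows that
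$$\|r\|_2+\|\eta\|_2\lesssim\|q\|_2. \tag{11}$$
By Fatou's lemma, (11) also holds for $q\in L^1\cap L^2$.

For fixed $x$ put
$$G=\begin{pmatrix}0&re^{ikx}\\r^*e^{-ikx}&0\end{pmatrix},\qquad W=I+G,\qquad f=m_--I,\qquad h=fW+G .$$
Note that $\|W\|\le2$ and $\|W^{-1}\|\le2K^2$. Let $\mathcal H$ be the space of matrix functions of $k$ whose first and second block columns lie in the Hardy spaces $H^2_-$ and $H^2_+$ respectively. Let $P$ be the orthogonal projection onto $\mathcal H$.

We have $f\in\mathcal H$. Since $I+h=m_+\,\mathrm{diag}(T_{11}^{-1},T_{22}^{-1})$, we also have $h\in\mathcal H^\perp$. Both $f$ and $h$ equal $ik^{-1}\sigma(Q-\int_{-\infty}^xQ^2)+O(k^{-2})$. Integrate $f-h=-G-fG$ in $k$, and use $\int hf^*=0$:
$$2\pi\Big(Q(x)+\int_{-\infty}^xQ^2\Big)=-\int G\,dk+N(x),\qquad N=\int fWf^*dk=-\int fG\,dk. \tag{12}$$

The equation $P(fW+G)=0$ says that $f$ maximizes
$$\Lambda(\tilde f)=-2\,\mathrm{Re}\,\mathrm{tr}\int\tilde fG\,dk-\|\tilde fW^{1/2}\|_2^2$$
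over $\mathcal H$. Together with the Cauchy–Schwarz inequality, this gives, for all $\tilde f\in\mathcal H$ and $\tilde h\in\mathcal H^\perp$,
$$\Lambda(\tilde f)\le\Lambda(f)=\|fW^{1/2}\|_2^2=2\pi\int_{-\infty}^x|Q|^2\le\|(G-\tilde h)W^{-1/2}\|_2^2 . \tag{13}$$

**Lemma 1.** *The map $q\mapsto r$ is a bijection between smooth families of Schwartz functions $q(x,y)$ and smooth families of Schwartz functions $r(k,y)$ with $\sup\|r\|<1$. Its differential is injective. The potentials of M-IV correspond exactly to those $r$ that take values in $\mathcal V=\mathrm{span}_{\mathbb C}\{\gamma_j\}$ and satisfy $r(-k)=r(k)^*$.*

*Proof.* The direct statement follows from the Volterra equations by integration by parts.

For the inverse statement, the operator $\mathcal T\tilde f=P(\tilde fW)$ on $\mathcal H$ is bounded below by $1-\sup\|r\|$. Its derivatives in $x,y,t$ are bounded, and $f=-\mathcal T^{-1}PG$. By (12), $Q(x)$ depends differentiably on $r$, so the differential of $q\mapsto r$ is injective. For $x\le0$, the $L^2$ norms of $PG$ and of its derivatives decrease rapidly in $(x,y)$. Hence so do $Q$ and its derivatives.

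For $x\ge0$, apply the same argument to the potential $-q(-x)$. Its reflection coefficient is $-(T_{22}^{-1}r^*T_{11})^*(-k)$, and we must check that this is Schwartz. The identity $(I-rr^*)T_{11}=(T_{11}^*)^{-1}$ gives the uniformly invertible Toeplitz equation
$$P_+[(I-rr^*)(T_{11}-I)]=P_+(rr^*),$$
where $P_+$ projects onto $H^2_+$. Derivatives in $k,y,t$ commute with $P_+$, so all derivatives of $T_{11}$ are bounded. The same holds for $T_{22}$ and $T_{22}^{-1}$, which completes the check.

Next, $\rho=(\Psi_+)_{12}(\Psi_+)_{22}^{-1}$ satisfies
$$\rho_x=ik\rho+q-\rho q^*\rho,\qquad \rho(+\infty)=0,\qquad r=\lim_{x\to-\infty}e^{-ikx}\rho .$$
Taking adjoints gives $r[q^*](k)=r[q](-k)^*$. So $q=q^*$ is equivalent to $r(-k)=r(k)^*$. The space $\mathcal V$ is closed under $(X,Y)\mapsto XY^*X$, so $q\in\mathcal V$ implies $r\in\mathcal V$.

Conversely, let $r\in\mathcal V$. Let $\mathfrak g$ be the complex span of $\sigma$, $\Gamma_j$, $\sigma\Gamma_j$ and $[\Gamma_i,\Gamma_j]$, where the $\Gamma_j$ are the values of $\Gamma$ on the basis vectors. This is a Lie algebra closed under adjoints. Hence the orthogonal projection $\Pi$ onto $\mathfrak g$ commutes with $\mathrm{Ad}\exp\mathfrak g$.

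The upper right block $X$ of $G$, viewed as a $2p\times2p$ matrix, lies in $\mathfrak g$. The functions $\mu_-=m_-e^{X}$ and $\mu_+=m_-e^{X^*}$ are analytic in the lower and upper half-planes, and have determinant 1. So $\mathrm{Ad}\mu_\pm\circ\Pi\circ\mathrm{Ad}\mu_\pm^{-1}$ has no jump, and it equals $\Pi$ by Liouville's theorem. Therefore
$$\mu_\pm\sigma\mu_\pm^{-1}=\sigma-2ik^{-1}Q+O(k^{-2})$$
lies in $\mathfrak g$. Thus $Q\in\mathfrak g$, which gives $q\in\mathcal V$. ∎

**Theorem 2.** *Every regular initial field has a unique regular solution of (4), respectively (5), for all $t\in\mathbb R$. It is determined by*
$$r(k,y,t)=r(k,y-k^\nu t,0). \tag{14}$$

*Proof.* For a Hermitian off-diagonal Schwartz matrix $X$ define
$$\mathcal RX=-i\sigma X_x+[D,Q],\qquad D_x=i\sigma(QX+XQ).$$
For $X=Q_y$ we get $D=-\frac i2\sigma V$ and $\mathcal RQ_y=-\frac i2\sigma\Gamma(a)$, where $a=\phi_{xy}+V\phi$. For $X=\mathcal RQ_y$ we get $D_x=\frac14[\Gamma(a),\Gamma(\phi)]$, and so $[D,\Gamma(z)]=\Gamma(Bz)$. Hence $\mathcal R^2Q_y=-\frac12\Gamma(a_x-B\phi)$. Thus (6) and (7) both read
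$$Q_t+\mathcal R^\nu Q_y=0 .$$

With $M=-i\sigma X+D$, a direct computation gives
$$\mathcal RX-kX=M_x-[\tfrac{ik}2\sigma+Q,\,M].$$
Under this variation of $Q$ we therefore have $\delta\Psi_\pm=M\Psi_\pm-\Psi_\pm D(\pm\infty)$, and so $\delta T=-TD(+\infty)$. Since $D$ is block diagonal, $\delta r=0$. Thus $dr[\mathcal RX]=k\,dr[X]$, and
$$dr[Q_t+\mathcal R^\nu Q_y]=r_t+k^\nu r_y .$$
The shear (14) preserves the classes of Lemma 1. Lemma 1 and Theorem 1 now give existence and uniqueness. ∎

## IV. THE L-EQUIVALENT FLOWS ON THE HYPERBOLOID: fields of finite energy

Let $\Phi$ be continuous on $[1,\infty)$, zero on $[1,2]$ and strictly increasing on $[2,\infty)$, with $\Phi(s)/s^2\to\infty$. By (14), the flows conserve
$$\mathcal C_\Phi(\phi)=\iint\Phi(K(k,y))\,dk\,dy .$$
Consider the condition
$$\int^\infty\frac{\log\Phi(s)}{s^2}\,ds=\infty,\qquad\text{equivalently}\qquad\int^\infty\frac{d\lambda}{\lambda\,\Phi^{-1}(\lambda)}=\infty. \tag{15}$$
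The two forms are equivalent by Fubini's theorem.

**Theorem 3.** *Consider M-I, or M-IV with any $n\ge2$, on the hyperboloid.*

*(a) Suppose (15) holds. If regular data $\phi_j$ converge in $L^2(\mathbb R^2)$ and $\sup_j\mathcal C_\Phi(\phi_j)<\infty$, then the solutions converge in $C([-\tau,\tau];L^2(\mathbb R^2))$ for every $\tau$. Hence the flow extends to a continuous one-parameter group on the $L^2$ closure of each set $\{\mathcal C_\Phi\le C\}$.*

*(b) Suppose (15) fails. For every $t_0\ne0$ there are regular data converging in $L^2(\mathbb R^2)$, with $\sup_j\mathcal C_\Phi(\phi_j)<\infty$, for which the energy $\iint_{x<0}g(S_x,S_x)$ at time $t_0$ has no limit.*

We prove (a) in this section and (b) in the next. We shall often use one consequence of Vitali's theorem, valid on $\mathbb R$ and on $\mathbb R^2$:
$$r_j\to r\text{ in }L^2,\quad\sup_j\int\Phi(K_j)<\infty\quad\Longrightarrow\quad K_j^2-1\to K^2-1\text{ in }L^1. \tag{16}$$
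Indeed, for every $R$ we have $K_j^2-1\le R^2\|r_j\|^2+\Phi(K_j)\sup_{s\ge R}s^2/\Phi(s)$.

The first lemma is close to results in [10, 11].

**Lemma 2.** *The map $q\mapsto r$ extends continuously to $L^2(\mathbb R)\to L^2(\mathbb R)$, and line by line to $L^2(\mathbb R^2)\to L^2(\mathbb R^2)$.*

*Proof.* Cut the line at $\pm L$, so that $T=T^lT^0T^r$. The matrices $T$ act on the unit ball by
$$T\cdot\rho=(T_{11}\rho+T_{12})(T_{21}\rho+T_{22})^{-1},$$
and $r=T\cdot0$. The Schwarz lemma gives $\|T^0\cdot\rho-T^0\cdot0\|\le2\|\rho\|$. Also $\|T^l\cdot\rho-\rho\|\lesssim\eta^l$. By (11),
$$\|r[q]-r[q1_{[-L,L]}]\|_2\lesssim\|q\|_{L^2(|x|>L)} .$$

On $L^2[-L,L]$, the Volterra series shows that $T_{22}^{-1}$ is continuous with values in $L^\infty$. It also shows that $T_{12}$ is continuous with values in $L^2$, because its term of order $j$ has norm $\lesssim\|q\|_2\|q\|_1^{j-1}/(j-1)!$. This proves the first claim. The second follows from (11) by dominated convergence. ∎

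Condition (15) enters through the next lemma. The truncation by an outer function follows the method of the $A$-integral [15].

**Lemma 3.** *Assume (15). Let $K\ge1$ be measurable with $\int\Phi(K)\,dk<\infty$. Let $F$ belong to the Smirnov class of the upper half-plane. Suppose that on $\mathbb R$ the function $v=\mathrm{Re}\,F$ is nonnegative and integrable, and $|F|\le2Kv$. Then $v=0$.*

*Proof.* Put $\zeta(s)=s^2$ for $s\le1$ and $\zeta(s)=1+\log^2s$ for $s>1$. The function $\vartheta(s)=\zeta(s)/s$ is bounded, and $\int_0^\infty\vartheta(s)\,ds/s=4$. Define
$$\omega(\lambda)=\lambda\int\zeta(|F|/\lambda)\,dk,\qquad \mathcal E_\lambda=\{\Phi(K)>\lambda^2\}.$$
For large $\lambda$ we have $K\le\Phi(K)^{1/2}\le\Phi(K)/\lambda$ on $\mathcal E_\lambda$. Since $\zeta(s)\lesssim s^{1/2}$, the contribution of $\mathcal E_\lambda$ to $\omega(\lambda)$ is
$$\lesssim\lambda^{1/2}\int_{\mathcal E_\lambda}(Kv)^{1/2}\le\Big(\int v\Big)^{1/2}\Big(\int_{\mathcal E_\lambda}\Phi(K)\Big)^{1/2}=o(1).$$
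Off $\mathcal E_\lambda$ we have $|F|\le2\Phi^{-1}(\lambda^2)v$. Hence
$$\omega(\lambda)\le o(1)+2\Phi^{-1}(\lambda^2)\int v\,\vartheta(|F|/\lambda)\,dk. \tag{17}$$

In particular $u=\log^+(|F|/\lambda)$ lies in $L^2$. Let $\chi=e^{-u-i\tilde u}$, where $\tilde u$ is the Hilbert transform of $u$. Then $\chi\in H^\infty$ and $\|1-\chi\|_2^2\le2\|u\|_2^2$.

The function $|F\chi|=\min(|F|,\lambda)$ is integrable, because $\mathcal E_\lambda$ has finite measure. By Smirnov's theorem $F\chi\in H^1$, so $\int F\chi=0$. Therefore
$$\int_{|F|\le\lambda}v\le\int_{|F|\le\lambda}|F|\,|1-\chi|+\lambda\,\mathrm{meas}\{|F|>\lambda\}\le\omega(\lambda),$$
where we used $|F||1-\chi|\le|F|^2/2\lambda+\lambda|1-\chi|^2/2$.

Suppose $\int v>0$. Then (17) gives, for some $c>0$ and all large $\lambda$,
$$\frac c{\Phi^{-1}(\lambda^2)}\le\int v\,\vartheta(|F|/\lambda)\,dk .$$
Integrate against $d\lambda/\lambda$. The right side gives at most $4\int v$, while the left side diverges by (15). This is a contradiction. ∎

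**Lemma 4.** *Assume (15). Let $q_j$ be Schwartz potentials on the line with $r_j\to r$ in $L^2$ and $\sup_j\int\Phi(K_j)\,dk<\infty$. Then $q_j$ converges in $L^2(\mathbb R)$.*

*Proof.* By (16) and (10), $K_j^2-1$ converges in $L^1$ and the norms $\|Q_j\|_2$ converge. The limit found below depends only on $r$, so we may pass to a subsequence with $r_j\to r$ almost everywhere.

*Local convergence.* Fix $x$. By (13) with $\tilde h=0$, the functions $u_j=f_jW_j^{1/2}$ are bounded in $L^2$, uniformly in $x$. Let $u$ be a weak limit point, and put $f=uW^{-1/2}$.

Both $W_j^{-1/2}-I$ and $W_j^{-1/2}G_j$ are $O((K_j^2-1)^{1/2})$, so they converge in $L^2$. Along the subsequence defining $u$, this has three consequences:

- $f_j/(k\pm i)\to f/(k\pm i)$ weakly in $L^1$. Since $H^1_\pm$ is weakly closed, the block columns $f^{(1)}$ and $f^{(2)}$ belong to the Smirnov classes of the lower and upper half-planes.
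- $h_j\to fW+G$ weakly in $L^2$, so $fW+G\in\mathcal H^\perp$.
- $N_j(x)=-\int u_jW_j^{-1/2}G_j\to-\int fG$.

Let $d$ be the difference of two functions $f$ obtained in this way. Then $w=dW\in\mathcal H^\perp$, and $v=|dW^{1/2}|^2$ is integrable. The function
$$F=\mathrm{tr}\big(w^{(1)}d^{(1)*}+d^{(2)}w^{(2)*}\big)$$
belongs to the Smirnov class of the upper half-plane. It satisfies $\mathrm{Re}\,F=v$ and $|F|\le|w||d|\le2Kv$. Lemma 3 gives $d=0$.

So $N_j(x)$ converges for each $x$, and it is uniformly bounded. The terms $\int G_j\,dk$ converge in $L^2(dx)$ by Plancherel's theorem. The off-diagonal part of (12) now shows that $q_j$ converges in $L^2_{\rm loc}$.

*The left tail.* Let $\rho$ be a Schwartz function with compactly supported Fourier transform. The matrix $G$ built from $\rho$ lies in $\mathcal H^\perp$ when $x$ is sufficiently negative. For such $x$, (13) gives
$$\int_{-\infty}^x|Q_j|^2\lesssim\int\|r_j-\rho\|^2K_j^2\,dk\longrightarrow\int\|r-\rho\|^2K^2\,dk .$$
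Since $K^2-1\in L^1$, such $\rho$ are dense in $L^2(K^2dk)$. So the left tails are uniformly small.

*The right tail.* Use $f_i$ as a trial function in (13) for $r_j$:
$$2\pi\int_{-\infty}^x|Q_j|^2\ge2\pi\int_{-\infty}^x|Q_i|^2-C\int(\|f_i\|+\|f_i\|^2)\|r_j-r_i\|\,dk. \tag{18}$$
Fix $i$ and let $x\to+\infty$. We have $m_-=m_+e^{ikx\sigma/2}T^{-1}e^{-ikx\sigma/2}$, and $m_+-I\to0$ in $L^2\cap L^\infty$. Hence
$$\|f_i\|\le\|T_i-I\|+o(1)\lesssim\eta_i+(K_i^2-1)^{1/2}+o(1),$$
with $o(1)$ in $L^2\cap L^\infty$. The last integral in (18) is therefore bounded, uniformly in $j$, by
$$C\|r_j-r_i\|_2+C\int(K_i^2-1)\|r_j-r_i\|\,dk+o(1).$$
By (16), the first two terms tend to zero as $i,j\to\infty$. Choose $i$ large and then $x$ large. Since $\|Q_j\|_2$ converges, (18) shows that $\int_x^\infty|Q_j|^2$ is uniformly small for $j\ge i$. ∎

**Lemma 5.** *Assume (15). Let $q_j(x,y)$ be Schwartz, and suppose that $r_j$ converges in $L^2(\mathbb R^2)$ and $K_j^2-1$ converges in $L^1(\mathbb R^2)$. Put $I_j(y)=\int\Phi(K_j)\,dk$, and suppose that $\sup_j\mathrm{meas}\{I_j>R\}\to0$ as $R\to\infty$. Then $q_j$ converges in $L^2(\mathbb R^2)$.*

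*Proof.* Take sequences $i_l,j_l\to\infty$, and put $\Delta_l(y)=\|q_{i_l}(\cdot,y)-q_{j_l}(\cdot,y)\|_2^2$. After passing to a subsequence, the two reflection coefficients have the same $L^2(dk)$ limit for almost every $y$.

Apply Lemma 4 to interlaced sequences. It shows that $\Delta_l\,1_{\{I_{i_l},I_{j_l}\le R\}}\to0$ almost everywhere, for every $R$. By (10), $\Delta_l$ is dominated by a sequence that converges in $L^1(dy)$. So the integral of $\Delta_l$ over $\{I_{i_l},I_{j_l}\le R\}$ tends to zero, and its integral over the complement is uniformly small for large $R$. Thus $q_j$ is a Cauchy sequence. ∎

*Proof of Theorem 3(a).* By Lemma 2, the initial reflection coefficients converge in $L^2(\mathbb R^2)$ to some $r$. The shears (14) form a strongly continuous unitary group.

Take any $t_l\to t$ and $i_l,j_l\to\infty$, and interlace the fields $\phi_{i_l}(t_l)$ and $\phi_{j_l}(t_l)$. Their reflection coefficients converge to $r(k,y-k^\nu t)$, and $\mathcal C_\Phi$ is bounded on them. By (16), Chebyshev's inequality and Lemma 5, the interlaced sequence converges. Hence $\phi_j$ is Cauchy in $C([-\tau,\tau];L^2)$. The extension and its group property follow by density. ∎

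**Examples**

1) For $\Phi(s)=(e^{s^\beta}-e^{2^\beta})_+$ with $\beta>0$, the flow extends exactly when $\beta\ge1$. Thus bounds on all the moments $\iint_{K>2}K^j$ do not suffice. In particular, the flow has no continuous extension to all of $L^2(\mathbb R^2)$.

2) Let $\phi\in L^2(\mathbb R^2)$, and suppose the spin curves $x\mapsto S$ have bounded length: $\int|\phi|\,dx\le\ell$ for almost every $y$. Truncation and mollification preserve this bound, so the approximations have $K\le e^{\ell/2}$. By (11), $\mathcal C_\Phi$ is bounded on them for every $\Phi$. Every such field therefore has a global evolution, with no smallness assumption and no regularity in $y$.

## V. THE L-EQUIVALENT FLOWS ON THE HYPERBOLOID: the counterexample

We now prove Theorem 3(b). We first work on the line with a real scalar potential of Wigner–von Neumann type [16].

**1) A weight.** Since (15) fails, $\kappa_0(s)=1/\Phi^{-1}(e^{s/2})$ is decreasing and integrable on $[0,\infty)$. Choose $s_j\to\infty$ so fast that $\kappa_1(s)=\sum_j\kappa_0(\max(s,s_j))$ is integrable on $[0,\infty)$. Then $\kappa_1/\kappa_0\to\infty$ as $s\to\infty$.

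The convolution $\kappa=\kappa_1*\mathrm{sech}(\cdot/2)$ is nonincreasing and integrable on $[0,\infty)$. It satisfies $\kappa\gtrsim\kappa_1$ and $|\kappa'|+|\kappa''|\lesssim\kappa$.

Let $w>0$ be smooth and nonincreasing on $[0,\infty)$, equal to 1 near 0, and proportional to $(\kappa(\log x)/x)^{1/2}$ for $x\ge2$. Put $\alpha=-w'/w$. Then $w\in L^2$, $xw^2\to0$, $0\le\alpha\lesssim(1+x)^{-1}$ and $|\alpha'|\lesssim(1+x)^{-2}$. Moreover,
$$\delta\,w(1/\delta)^{-2}=o\big(\Phi^{-1}(\delta^{-1/2})\big)\qquad(\delta\to0). \tag{19}$$

**2) A potential.** For real scalar $q$, system (8) is unitarily equivalent to
$$\psi_x=(\tfrac k2\Omega+q\sigma_3)\psi,\qquad\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Let $\theta'=-\frac12+\alpha\sin4\theta$ with $\theta(0)=0$. Put $q_*=-2\alpha\cos2\theta$ for $x\ge0$, and extend it as an odd function. Then $q_*\in L^2$.

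At $k=1$ there is the solution $\psi=R(\cos\theta,\sin\theta)$, where $R(0)=1$ and $R'/R=-\alpha-\alpha\cos4\theta$. Since $(e^{4i\theta})'=-2ie^{4i\theta}+O(\alpha)$, integration by parts gives $\int_x^\infty\alpha e^{4i\theta}=O(1/x)$. Hence $R\asymp w$, and
$$q_*=-2\alpha\cos(x-\mathrm{const})+O(x^{-2}).$$
Put $\delta=\min(1,|k-1|,|k+1|)$. Another integration by parts gives
$$\Big|\int_x^\infty q_*(s)e^{\pm iks}ds\Big|\lesssim\frac1{\delta x}\qquad(x\ge1). \tag{20}$$

**3) Bounds for truncations.** For large $L$, let $q_L$ be $q_*$ times an even smooth cutoff with values in $[0,1]$, equal to 1 on $[-L,L]$ and to 0 outside $[-L-1,L+1]$. The two cutoff layers have transfer matrices that differ from unitary ones by $O(1/L)$.

First consider $x\ge1/\delta$. Removing the free oscillation turns (8) into $Y'=\mathcal AY$, where $\mathcal A$ is off-diagonal with entries $q_*e^{\mp ikx}$. Put $\hat{\mathcal A}=\int_x^\infty\mathcal A$. Then
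$$((I+\hat{\mathcal A})Y)'=\hat{\mathcal A}\mathcal AY .$$
By (20), $\hat{\mathcal A}=O(1/\delta x)$ and $\hat{\mathcal A}\mathcal A=O(1/\delta x^2)$. Also $\int_{1/\delta}^{C/\delta}|q_*|\lesssim\log C$. So the transfer matrices over subintervals of $[1/\delta,\infty)$ are uniformly bounded, and $Y$ converges as $x\to\infty$, locally uniformly in $k\ne\pm1$.

In particular, $r_L$ and $f_L|_{x=0}$ converge locally uniformly off $\pm1$. Call their limits $r_*$ and $f_*$. By Lemma 2, $r_L\to r_*$ in $L^2$ as well.

Now consider $0\le x\le1/\delta$. By symmetry in $k$ it suffices to treat $|k-1|=\delta<1$; the case $\delta=1$ is immediate. At $k=1$ a second solution is
$$\psi_2=R^{-1}(-\sin\theta,\cos\theta)+\beta\psi,\qquad\beta(0)=0,\quad|\beta'|\lesssim\alpha/w^2 .$$
Hence $|\psi_2|\lesssim1/w$, and $\det(\psi,\psi_2)=1$. Write a solution at $k$ as $z_1\psi+z_2\psi_2$. Variation of constants gives
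$$|z_1'|\lesssim\delta(|z_1|+w^{-2}|z_2|),\qquad|z_2'|\lesssim\delta(w^2|z_1|+|z_2|).$$
Let $z^*(x)=\max_{[0,x]}|z_2|$. Since $\delta x\le1$ and $w$ is nonincreasing, Gronwall's inequality gives $|z_1|\lesssim|z_1(0)|+w^{-2}z^*$. Insert this in the second inequality and use $w\in L^2$. Gronwall's inequality then gives $z^*\lesssim|z_2(0)|+\delta|z_1(0)|$.

The columns of the fundamental matrix $\Xi=(c_1,c_2)$ with $\Xi(0)=I$ therefore satisfy
$$|c_1|\lesssim w+\delta/w,\qquad|c_2|\lesssim1/w\qquad(0\le x\le1/\delta). \tag{21}$$

As $q_*$ is odd, the transfer matrix over $[-L,L]$ is $\Xi(L)\sigma_3\Xi(L)^{-1}\sigma_3$. Each of its entries is at most $2|c_1(L)||c_2(L)|$ in modulus. Combining the two ranges of $x$, we obtain
$$K_L(k)\lesssim1+\delta\,w(\min(L,1/\delta))^{-2}. \tag{22}$$
By (19), $\Phi(K_L)\le\delta^{-1/2}$ when $\delta$ is below a fixed threshold. Above that threshold $K_L$ is bounded, and the measure of $\{K_L>2\}$ is bounded by (11). Hence $\sup_L\int\Phi(K_L)\,dk<\infty$.

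**4) Two approximations with different limits.** Take $x=0$ in (13), and put $\mathcal M(q)=2\pi\int_{-\infty}^0|Q|^2$.

Suppose $|k-1|\le w(L)^2$. Then $L\le1/\delta$ for large $L$, so (22) gives $K_L\lesssim1$ and (21) gives $|c_1(L)|\lesssim w(L)$. Since $\det\Xi=1$, we get $|c_2(L)|\gtrsim1/w(L)$. The norm of $m_-(0,k)$ is comparable to $\|\Xi(L)\|$, so
$$|f_LW_L^{1/2}|^2\gtrsim w(L)^{-2}.$$
This holds on an interval of length $2w(L)^2$ that shrinks to a point. Applying Fatou's lemma on its complement, we find $c>0$ with
$$\mathcal M(q_*)=\lim_L\mathcal M(q_L)\ge\|f_*W_*^{1/2}\|_2^2+c. \tag{23}$$

The functions $h_L\in\mathcal H^\perp$ are bounded in $L^2$ and converge almost everywhere. So $h_*=f_*W_*+G_*$ lies in $\mathcal H^\perp$.

For the reflection coefficient $(1-\varepsilon)r_*$ we have $W=(1-\varepsilon)W_*+\varepsilon I$ and $G-h_*=-f_*W_*-\varepsilon G_*$. Hence
$$\|(G-h_*)W^{-1/2}\|_2\le(1-\varepsilon)^{-1/2}\|f_*W_*^{1/2}\|_2+\varepsilon^{1/2}\|G_*\|_2 .$$
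Since $r_*$ is continuous off $\pm1$, we can approximate $(1-\varepsilon)r_*$ in $L^2$ by functions in $C_c^\infty$ of no larger modulus that satisfy $r(-k)=\overline{r(k)}$. The left side is continuous under this approximation, because $\|W^{-1}\|\le1/\varepsilon$.

Let $\varepsilon\to0$ and use Lemma 1, (13) and (23). We obtain real Schwartz potentials $\tilde q_j$ with
$$\tilde r_j\to r_*\text{ in }L^2,\qquad|\tilde r_j|\le|r_*|,\qquad\limsup_j\mathcal M(\tilde q_j)\le\mathcal M(q_*)-c .$$

Interlace these with the truncations $q_L$. The resulting real Schwartz potentials $q_j$ have four properties:

- $r_j\to r_*$ in $L^2$;
- $\int\Phi(K_j)\,dk$ is bounded;
- $K_j$ is uniformly bounded outside every neighbourhood of $\pm1$;
- $\mathcal M(q_j)$ has no limit.

**5) The spin fields.** By the symmetry $(y,t)\mapsto(-y,-t)$ we may assume $t_0>0$. Let $\chi\in C_c^\infty((t_0,4t_0))$ satisfy $0\le\chi\le1$ and equal 1 on an interval. Prescribe the reflection coefficients at time $t_0$ to be
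$$\chi(y)\,r_j(k-y/t_0)\quad\text{(M-I)},\qquad\chi(y)\,r_j\big(k\sqrt{t_0/y}\,\big)\gamma_2\quad\text{(M-IV)}.$$
They converge in $L^2(\mathbb R^2)$. By Lemma 1 and Theorem 2, they define regular solutions with $\mathcal C_\Phi$ bounded.

On lines where $\chi(y)=1$, the potential at time $t_0$ is $e^{ixy/t_0}q_j(x)$ for M-I, and $\sqrt{y/t_0}\,q_j(x\sqrt{y/t_0})\gamma_2$ for M-IV. So the total energy of these lines in $x<0$ is a fixed positive multiple of $\mathcal M(q_j)$.

On each line where $\chi(y)<1$, $K$ is bounded uniformly in $j$. The potentials there converge by Lemma 4, applied with $\Phi_0(s)=(e^s-e^2)_+$. Their total contribution converges by dominated convergence. Hence the energy in $x<0$ at time $t_0$ has no limit.

By (14), the reflection coefficients at time 0 are
$$\chi(y+kt_0)\,r_j(-y/t_0),\qquad\chi(y+k^2t_0)\,r_j(\xi)\gamma_2,\quad\xi=\frac k{\sqrt{k^2+y/t_0}} .$$
In the second case $|\xi^2-1|\ge|y|/4t_0$ on the support. So in both cases $K$ is bounded uniformly in $j$ and $k$ once $y$ avoids an arbitrarily small neighbourhood of $\{0,\pm t_0\}$. The supports in $k$ have bounded measure.

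These coefficients converge in $L^2(\mathbb R^2)$, and $K^2-1$ converges in $L^1(\mathbb R^2)$ by (16). Lemma 5 therefore applies with $\Phi_0$, and the initial data converge in $L^2(\mathbb R^2)$. This proves Theorem 3(b). ∎

## VI. CONCLUSION

The M-IV equivalence of [1] holds in every dimension. On the hyperboloid, condition (15) decides exactly when the M-I and M-IV flows extend continuously to finite energy under a bound on $\mathcal C_\Phi$.

The solutions of finite energy are defined as limits of regular ones. Through (1), they determine the spin field on almost every $x$-line up to an isometry. Theorems 2 and 3 do not cover the sphere, and the other equations of [1] are not treated here.

In 1+1 dimensions, setting $\partial_y=\partial_x$ turns (6) and (7) into the vector mKdV equation and the NLS equation:
$$\phi_t=\phi_{xxx}+\tfrac32E|\phi|^2\phi_x,\qquad\phi_t=i\big(\phi_{xx}+\tfrac E2|\phi|^2\phi\big).$$
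For their common spectral problem with $E=-1$, Lemma 4 and step 4 of Section V show that (15) is also the exact condition for $L^2$ continuity of inverse scattering under a bound on $\int\Phi(K)\,dk$.
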